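\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Tet}{\mathrm{Tet}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Pointed Hopf actions on fields: the non-abelian case}
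\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopf algebra is called Galois-theoretical when some field carries an inner faithful action of it. Etingof and Walton classified several families of finite-dimensional pointed examples with an abelian group of grouplike elements, and proposed the non-abelian case as a problem.

We allow an arbitrary finite group, and determine exactly which non-abelian connected components occur in the infinitesimal braiding of such a Hopf algebra. There are ten isolated types and two infinite series. The simple non-abelian components give exactly nine Hopf algebras. These split off as tensor factors, and we find all of their actions on fields. As a consequence, the group generated by the degrees of the nontrivial skew-primitive elements is a direct product of copies of $\Sy_3$, $\Sy_4$, $\Sy_5$, $SL_2(3)$ and a nilpotent group of class at most two.
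\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. Our aim is to find the non-abelian constituents of the finite-dimensional pointed Hopf algebras that act on commutative domains over $\kk$. Any such action extends to the quotient field \cite{EW1}, and one may assume that it is {\it inner faithful}, meaning that no nonzero Hopf ideal acts by zero. We use the terminology of Etingof and Walton.

\begin{definition}
We call a Hopf algebra {\it Galois-theoretical} if it admits an inner faithful action on some field extension of $\kk$.
\end{definition}

A finite-dimensional Galois-theoretical Hopf algebra whose coradical is a subalgebra is pointed \cite{EW1}. In \cite{EW2}, the pointed examples are classified in rank one and, for an abelian group of grouplike elements, for quantum linear spaces and for most Cartan types of rank two. Non-abelian groups are posed there as a further task \cite[Section~8]{EW2}.

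Some non-abelian examples are implicit in Schubert calculus. The Fomin--Kirillov algebras, and more generally the Nichols algebras of reflection groups, act on polynomials by divided differences \cite{FK,Ba,KM1}, and there are trigonometric variants \cite{KM2}. The problem is to decide what else can occur.

Let $H$ be a finite-dimensional pointed Hopf algebra with infinitesimal braiding $V$. Let $G'$ be the group generated by the support of $V$, and let $H'$ be the Hopf subalgebra generated by $G'$ and the corresponding skew-primitive elements. The space $V$ is a sum of connected {\it components}, and we call a component {\it non-abelian} if its support generates a non-abelian group. Our main result lists these components, with no hypothesis on the group or on the rank.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:mainintro}
The non-abelian components of finite-dimensional pointed Galois-theoretical Hopf algebras have precisely the following types:
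\[
\FK_3,\ \ \FK_4,\ \ \FK_5,\ \ \MS_4,\ \ \Tet,\ \ \mu_1,\ \ \mu_2,\ \ \beta_3',\ \ \delta_4,\ \ \varphi_4,\ \ \alpha_n\ (n\ge2),\ \ \gamma_n\ (n\ge3).
\]
Such a type occurs in a coradically graded Galois-theoretical Hopf algebra if and only if it is not $\MS_4$, $\alpha_n$ with $n\ge4$, or $\gamma_n$ with $n\ge5$.
\end{theorem}

The types are described in Definition~\ref{def:types}. The first five are simple Yetter--Drinfeld modules, supported on transpositions or on a tetrahedral class of $SL_2(3)$. The others belong to the lists of Heckenberger and Vendramin \cite{HV1,HV2}. We realize the thirteen graded types by divided differences, and the two series by operators on certain curves cut out by diagonal quadrics.

For the simple types we determine the Hopf algebras and their actions. A skew-primitive element of degree $g$ always acts as $w(1-g)$ for some element $w$ of the field.

\begin{theorem}[Theorem~\ref{thm:simple}]\label{thm:simpleintro}
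Let $H$ be Galois-theoretical and let $U$ be a simple non-abelian component of $V$. Then $U$ and its support generate a tensor factor of $H'$. Exactly nine Hopf algebras arise in this way, and every inner faithful action of one of them on a field is given, after rescaling, by the following functions $w$:
\begin{itemize}
\item for $\FK_n$ with $n=3,4,5$, either $1/(y_i-y_j)$ or $(y_i+y_j)/(y_i-y_j)$;
\item for $\MS_4$, the functions $a^{\pm1},b^{\pm1},c^{\pm1}$, where $ab+bc+ca=-1$;
\item for the two modules of type $\Tet$, the reciprocals of the roots of the complex reflection group $G_4\cong SL_2(3)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:group}]
If $H$ is Galois-theoretical, then $G'$ is a direct product of copies of $\Sy_3$, $\Sy_4$, $\Sy_5$, $SL_2(3)$ and a group whose commutator subgroup is a central elementary abelian $2$-group.
\end{corollary}

The main difficulty comes from non-solvable groups. Finite-dimensional Nichols algebras of simple modules are classified over solvable groups \cite{AHV}, and the transpositions were settled recently \cite{A+}. For other non-solvable groups the literature has partial results; see \cite{AC}. We combine the restrictions imposed by the field with reduction modulo primes, Tate cohomology, and the classification of finite simple groups.

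We do not classify the abelian components, which are the subject of \cite{EW2}. For the non-simple types we decide which ones occur, but we do not list all of their Galois-theoretical liftings.

Section~\ref{sec:back} collects the results on Nichols algebras that we use, and Section~\ref{sec:prelim} derives the first consequences of an action on a field. Non-solvable groups are treated in Section~\ref{sec:nonsolv}. Section~\ref{sec:graded} constructs the graded examples, and Section~\ref{sec:lifts} handles the infinite series. The main theorems are proved in Section~\ref{sec:main}, and some open problems are given in Section~\ref{sec:further}.

\section{Background material}\label{sec:back}

The following notation is used throughout.

\medskip
\begin{tabular}{rcl}
$H$ &=& a finite-dimensional pointed Hopf algebra, with $G=G(H)$\\
$P_g$ &=& the space of $x\in H$ with $\Delta(x)=x\otimes1+g\otimes x$\\
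$V$ &=& $\bigoplus_{g\in G}V_g$, where $V_g=P_g/\kk(1-g)$\\
$X$ &=& $\supp V=\{g\in G\mid V_g\neq0\}$, and $G'=\langle X\rangle$\\
$H'$ &=& the Hopf subalgebra generated by the spaces $P_g$, $g\in X$\\
$\B(U)$ &=& the Nichols algebra of a Yetter--Drinfeld module $U$\\
$L$ &=& a field containing $\kk$
\end{tabular}

\subsection{Components of the infinitesimal braiding}
Our general reference is \cite{HS}. The {\it infinitesimal braiding} $V$ is a Yetter--Drinfeld module over $G$, with $c(x\otimes y)=g\cdot y\otimes x$ for $x\in V_g$. The Hopf algebra $\gr H$ contains $\B(V)\#\kk G$, so $\dim H\ge|G|\dim\B(V)$.

Write $V$ as a sum of simple Yetter--Drinfeld modules over $G'$, and join two summands if $c^2\ne1$ on their tensor product. The sums over the connected components of this graph are the {\it components} of $V$. A module with only one component is {\it braid-indecomposable}. For a component $U$ we put $G_U=\langle\supp U\rangle$.

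If $c^2=1$ on a nonzero space $U_g\otimes U'_h$, then $g$ and $h$ commute, and they act on $U'_h$ and $U_g$ by mutually inverse scalars. Hence the summands of a component $U$ remain simple over $G_U$.

\subsection{Nichols algebras over non-abelian groups}
The {\it vertex label} of a one-dimensional summand is the scalar $c$ on its square. The {\it edge label} joining it to another summand is the scalar $c^2$.

\begin{definition}\label{def:types}
(a) The modules $\FK_n$ and $\MS_n$ over $\Sy_n$ have a basis $x_{ij}$ of degree $(ij)$. In $\FK_n$ we have $x_{ji}=-x_{ij}$ and $\sigma\cdot x_{ij}=x_{\sigma i,\sigma j}$. In $\MS_n$ we have $x_{ji}=x_{ij}$ and $\sigma\cdot x_{ij}=\operatorname{sgn}(\sigma)x_{\sigma i,\sigma j}$. They are isomorphic for $n=3$. See \cite{FK,MS}.

(b) A module of type $\Tet$ is a module over $SL_2(3)$ supported on the class of an element of order $3$, and induced from one of the two faithful characters of its centralizer $\Z_6$. Its Nichols algebra has dimension $5184$ \cite{HLV}.

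(c) Types $\mu_1$ and $\mu_2$ are the pairs of \cite[Examples~1.10 and~1.11]{HV1}. One summand has the braiding of $\FK_3$. The other has central degree, and dimension $1$ or $2$ respectively. In type $\mu_1$ the vertex label is a primitive sixth root of unity $\zeta$, and the edge label is $\zeta^{-1}$.

(d) The remaining types are skeletons from \cite{HV2}. In types $\alpha_n,\delta_n,\varepsilon_n$ the summands $U_i$ are indexed by the Dynkin diagram $A_n,D_n,E_n$. Each $U_i$ has dimension $2$ and support $\{g_i,\nu g_i\}$, for a fixed central involution $\nu$. Adjacent summands form a pair as in \cite[Example~1.2]{HV1}; in particular $[g_i,g_j]=\nu$.

Type $\gamma_n$ arises by attaching a one-dimensional summand, with both labels $-1$, to an end of $\alpha_{n-1}$. Attaching a second such summand to the first turns $\gamma_3$ into $\varphi_4$. Attaching a one-dimensional summand with labels $\zeta,\zeta^{-1}$ to the central summand turns $\mu_1$ into $\beta_3'$.
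\end{definition}

We need the known classifications only for modules $U$ such that
\begin{equation}\label{eq:order}
\text{every eigenvalue of $g$ on $U_g$ has the same order as $g$.}
\end{equation}

\begin{theorem}[\cite{AHV,HV1,HV2}]\label{thm:lists}
Let $\Gamma$ be a finite non-abelian group generated by the support of a braid-indecomposable module $U$. Assume \eqref{eq:order} and $\dim\B(U)<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $U$ is simple and that the solvable radical of $\Gamma$ is larger than its hypercenter. Then $U$ is $\FK_3$, $\FK_4$, $\MS_4$ or $\Tet$. The second assumption is automatic if $\Gamma$ is solvable.
\item[(b)] If $U$ is not simple, then it has type $\mu_1$, $\mu_2$, $\beta_3'$, $\varphi_4$, $\alpha_n$, $\gamma_n$, $\delta_n$ or $\varepsilon_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We read this off from \cite[Theorem~1.2]{AHV}, \cite[Theorem~2.1]{HV1} and \cite[Theorem~2.5]{HV2}. In characteristic zero, the other entries of those lists are the affine racks with $5$ or $7$ elements, the $4$-cycles, the tetrahedron with cocycle $-1$, Examples~1.5, 1.7 and~1.9 of \cite{HV1}, and the skeleton $\beta_3''$, which contains Example~1.9. In each of them some $g$ with noncentral square acts by $-1$ on $U_g$, contrary to \eqref{eq:order}.

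In (a), condition \eqref{eq:order} also identifies $\Gamma$, by the Coxeter presentation of $\Sy_n$ and the presentation $\langle g,h\mid g^3=1,\ ghg=hgh\rangle$ of $SL_2(3)$. The last claim of (a) holds because a nilpotent group generated by one conjugacy class is cyclic.
\end{proof}

\begin{theorem}\label{thm:known}
\textnormal{(a) \cite{A+}} For $n\ge6$, the algebras $\B(\FK_n)$ and $\B(\MS_n)$ are infinite-dimensional.

\textnormal{(b) (See \cite{MS,GG}.)} For $n=3,4,5$ they are quadratic, of dimension $12$, $576$, $8294400$. The defining relations, for distinct $i,j,l,m$, are
\[
x_{ij}^2,\qquad x_{ij}x_{lm}\mp x_{lm}x_{ij},\qquad x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij},
\]
with the upper sign for $\FK_n$.

\textnormal{(c) \cite[Theorem~2.1]{HV1}} Let $U,W$ be simple Yetter--Drinfeld modules over an algebraically closed field of any characteristic, whose supports together generate the group $\Gamma$. If $c^2\ne1$ on $U\otimes W$ and $\dim\B(U\oplus W)<\infty$, then $\Gamma$ is solvable.
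\end{theorem}

\subsection{Diagonal type}
In any characteristic, a finite-dimensional Nichols algebra of Cartan type has a Cartan matrix of finite type \cite[Section~15.1]{HS}. We also use the recursive construction of liftings.

\begin{theorem}[{\cite[Section~1.1]{AG}}]\label{thm:AG}
Let $U$ be a Yetter--Drinfeld module over a finite abelian group $\Lambda$ with $\dim\B(U)<\infty$. Its minimal defining relations $r_1,\dots,r_m$, of degrees $a_i\in\Lambda$ and weights $\chi_i\in\widehat\Lambda$, can be ordered so that the following recursion is defined. Put $\mathfrak u_0=T(U)\#\kk\Lambda$. There is an element $\tilde r_i\in P_{a_i}(\mathfrak u_{i-1})$ of weight $\chi_i$. Choose any $\lambda_i\in\kk$, with $\lambda_i=0$ if $\chi_i\ne1$ or $a_i=1$, and put $\mathfrak u_i=\mathfrak u_{i-1}/(\tilde r_i-\lambda_i(1-a_i))$. Then $\dim\mathfrak u_m=|\Lambda|\dim\B(U)$.
\end{theorem}

\section{Preliminary results on pointed Hopf actions on fields}\label{sec:prelim}

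The first lemma is a version of \cite[Theorem~1.4]{EW2} in which $g$ need not be central.

\begin{lemma}\label{lem:w}
Let $A$ be a pointed Hopf algebra acting inner faithfully on $L$, and let $g\ne1$ be grouplike. Each $x\in P_g(A)$ acts as $w_x(1-g)$ for a unique $w_x\in L$. The linear map $x\mapsto w_x$ is injective on $P_g(A)$, and $w_{hxh^{-1}}=h\cdot w_x$ for $h\in G(A)$.
\end{lemma}

\begin{proof}
A skew-primitive element acting by zero generates a Hopf ideal acting by zero, so it vanishes. In particular, $g\cdot b\ne b$ for some $b\in L$. Expanding $x\cdot(ab)=x\cdot(ba)$ gives $(x\cdot a)(b-g\cdot b)=(x\cdot b)(a-g\cdot a)$. So $w_x=(x\cdot b)/(b-g\cdot b)$ has the required properties.
\end{proof}

Conversely, let a finite group $G$ act faithfully on $L$, let $V$ be a Yetter--Drinfeld module with $V_1=0$, and let $x\mapsto w_x$ be an equivariant linear map $V\to L$. Then the same formula defines an action of $T(V)\#\kk G$ on $L$. We write $A(V,w)$ for the quotient that acts inner faithfully.

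If $w_x\notin\kk$ for all nonzero homogeneous $x$, then $V$ embeds in the infinitesimal braiding of $A(V,w)$. Moreover $A(V,w)$ has no nonzero primitive element, since $L$ has no nonzero $L^G$-linear derivation.

\begin{hypothesis}\label{hyp}
From now on, $H$ acts inner faithfully on $L$.
\end{hypothesis}

Since $\dim\B(V)<\infty$, the element $g$ fixes no nonzero vector of $V_g$. So $1\notin X$, and we identify $V_g$ with the sum of the eigenspaces of $g$ in $P_g$ for the eigenvalues other than $1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $g\ne1$, $x\in P_g$ and $g\cdot w_x=w_x$, then $w_x\in\kk$. If $0\ne x\in V_g$, then $w_x$ is transcendental over $\kk$.
\item[(b)] The module $V$ satisfies \eqref{eq:order}.
\item[(c)] Let $r=\sum x_i\otimes y_i$ have degree $a\ne1$, with $x_i,y_i\in V$ homogeneous, and let $c(r)=-r$. Then $\sum x_iy_i\in P_a$, and its function is $\sum w_{x_i}w_{y_i}$.
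\item[(d)] Let $g\ne h$ be commuting involutions, and let $x\in V_g$ and $y\in V_h$ be nonzero, with $g\cdot y=-y$ and $h\cdot x=-x$. Then $w_xw_y\in\kk^\times$, and $H$ is not coradically graded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from Lemma~\ref{lem:w}, since $w_{1-g}=1$.

(b) (Compare \cite[Theorem~1.2]{EW2}.) Let $0\ne x\in V_g$ and $g\cdot x=qx$, with $q$ of order $N$. Then $x^N\in P_{g^N}$ acts as $w_x^N(1-g^N)$. If $g^N\ne1$, then (a) gives $w_x^N\in\kk$, which is impossible.

(c) The element $r$ is primitive in $T(V)$. The elements of $G$ are linearly independent over $L$ as operators, so it suffices to compare the coefficients of $1$.

(d) By (c), $xy+yx\in P_{gh}$ has the function $2w_xw_y$, which is fixed by $gh$. By (a), $xy+yx$ is a nonzero multiple of $1-gh$.
\end{proof}

Call a subset of $X$ {\it connected} if it is connected in the graph that joins noncommuting elements.

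\begin{proposition}\label{prop:local}
Let $Y_0\subset X$ be connected, with $|Y_0|>1$. Let $\Gamma=\langle Y_0\rangle$, let $Y$ be the set of $\Gamma$-conjugates of elements of $Y_0$, and let $U=\bigoplus_{g\in Y}V_g$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\Gamma$ is $\Sy_3$ or $\Sy_4$, and $U$ is $\FK_3$, $\FK_4$ or $\MS_4$.
\item[(ii)] $\Gamma=SL_2(3)$ and $U$ has type $\Tet$. Here $Y$ consists of four pairwise noncommuting elements of order $3$.
\item[(iii)] $\Gamma$ is a $2$-group, and $Y$ consists of involutions whose pairwise products have order at most $4$.
\item[(iv)] $\Gamma$ is not solvable, $U$ is simple over $\Gamma$, and $Y$ contains every element of $X\cap\Gamma$ that is not central in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The connected components of $Y$ are stable under $\Gamma$, so $Y$ is connected. Thus $U$ is braid-indecomposable and has no summand of central degree. Now apply Theorem~\ref{thm:lists}. If $U$ is not simple, then it has type $\alpha_n$, $\delta_n$ or $\varepsilon_n$, and (iii) holds. For the last claim in (iv), adjoin the given element to $Y_0$ and apply the simplicity just proved.
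\end{proof}

\section{Non-solvable groups}\label{sec:nonsolv}

This section is devoted to the following result.

\begin{theorem}\label{thm:nonsolv}
In case \textnormal{(iv)} of Proposition~\ref{prop:local}, we have $\Gamma\cong\Sy_5$ and $U\cong\FK_5$.
\end{theorem}

Let $\Gamma,Y,U$ be as in that case. The word ``central'' refers to $\Gamma$; central elements act on $U$ by scalars. Each $g\in Y$ acts on $U_g$ by the same scalar $q$, and $g$ and $q$ have the same order $N$. The last claim of (iv) gives:
\begin{equation}\label{eq:eigen}
\text{a noncentral $a\in\Gamma$ has no eigenvalue on $P_a$ other than $1$ and $q$.}
\end{equation}

\subsection{Reduction modulo primes}
The method of this subsection, in which new primitive elements appear after reduction, is due to Heckenberger, Meir and Vendramin \cite{HMV}; see also \cite{AHV}.

The module $U$ is defined over a cyclotomic field. Let $\mathcal O$ be the valuation ring of this field at a place over a prime $\ell$, and let $\F$ be an algebraic closure of the residue field. Choose a $\Gamma$-stable graded lattice $U_{\mathcal O}$ and a homogeneous basis of it. The $\mathcal O$-subalgebra of $\B(U)$ that it generates is a braided Hopf algebra, free of finite rank. Let $B_\ell$ be its tensor product with $\F$.

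This subalgebra is the quotient of $T(U_{\mathcal O})$ by the kernels of the quantum symmetrizers. So any direct sum decomposition of $U_{\mathcal O}^{\otimes n}$ as a module over the braid group induces a decomposition of the degree $n$ part of $B_\ell$.

\begin{lemma}\label{lem:prim}
A nonzero homogeneous primitive element of $B_\ell$ of degree at least $2$ has central $\Gamma$-degree.
\end{lemma}

\begin{proof}
Otherwise the space of primitive elements contains $U_1\oplus W$, where $U_1$ is simple with support $Y$, and $W$ is simple with noncentral support. The algebra $\B(U_1\oplus W)$ embeds in the graded algebra associated to the coradical filtration of $B_\ell$, so it is finite-dimensional. The two supports do not commute. This contradicts Theorem~\ref{thm:known}(c).
\end{proof}

\begin{lemma}\label{lem:modp}
\begin{enumerate}
\item[(a)] $N$ is a power of a prime $p$, and $g^p$ is central for $g\in Y$.
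\item[(b)] If $p$ is odd, then $\dim U_g=1$, and $g$ acts trivially on $U_h$ whenever $g,h\in Y$ are distinct and commute.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x\in U_g$ be a basis vector. On $U_g\otimes U_g$ the braiding is $q$ times the flip, so $\mathcal Ox^{\otimes n}$ is a direct summand for the braid group. Hence $x^n\ne0$ in $B_\ell$ for $n<N$.

Let $\ell\mid N$, and let $N'$ be the part of $N$ prime to $\ell$. The image of $q$ in $\F$ has order $N'$. If $N'>1$, then $x^{N'}$ is primitive, so $g^{N'}$ is central. If $N$ had two prime divisors, then $g$ would be central. So $N$ is a power of a prime $p$. If $N>p$, then $x^p$ is nonzero and primitive in $B_p$, so $g^p$ is central.

(b) Let $x\in U_g$ and $y\in U_h$ be distinct basis vectors with $gh=hg$, $g\cdot y=t'y$ and $h\cdot x=tx$. Then $t$ and $t'$ are powers of $q$, so they reduce to $1$ modulo $p$. Assume that $g=h$ or $\dim U_g=1$. Then $x\otimes y$ and $y\otimes x$ span a direct summand for $c$. If $tt'\ne1$, the symmetrizer is injective on this summand. So $xy-yx$ is nonzero and primitive in $B_p$, and $gh$ is central. For $g=h$ we have $tt'=q^2\ne1$, while $g^2$ is not central. Therefore $\dim U_g=1$.

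Now let $g\ne h$. Suppose that $gh$ is not central, so that $tt'=1$. Then $xy-t'yx\in P_{gh}$ has the function $(1-t')w_xw_y$, and $gh$ multiplies it by $q^2$. By \eqref{eq:eigen}, $t'=1$.

Suppose that $gh$ is central. It acts by a scalar, so $t=t'$. Assume $t\ne1$. Then $\kk x+\kk y$ is of Cartan type with a symmetric indecomposable Cartan matrix. This matrix has finite type, so $t^2=q^{-1}$. Thus the Serre element
\[
x^2y-t(1+q)xyx+qt^2yx^2
\]
lies in $P_{g^2h}$. None of $g^2$, $gh$, $g^2h$ equals $1$, since $gh$ acts by $qt=t^{-1}$ and the other two are not central. Comparing coefficients of $1$, we see that the function of this element is $(1-t)(1-qt)w_x^2w_y\ne0$. The element $g^2h$ multiplies it by $q^5t^4=q^3\ne q$. By \eqref{eq:eigen} and Lemma~\ref{lem:basic}(a), $w_x^2w_y\in\kk$. By symmetry $w_xw_y^2\in\kk$. So $w_x^3\in\kk$, a contradiction.
\end{proof}

\subsection{The case $p=2$}

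\begin{proposition}\label{prop:two}
Theorem~\ref{thm:nonsolv} holds if $p=2$.
\end{proposition}

\begin{proof}
Two elements of $Y$ generate a group that is dihedral modulo its center, hence solvable. By Proposition~\ref{prop:local}, $Y$ consists of involutions whose pairwise products have order at most $4$. Call $g,h\in Y$ {\it $m$-neighbors} if $gh$ has order $m$. As $\Gamma$ is not a $2$-group, Baer's theorem shows that each element of $Y$ has a $3$-neighbor.

The Coxeter groups of types $B_3$, $D_4$, $\tilde A_2$ and $\tilde C_2$ are solvable. Proposition~\ref{prop:local} gives two facts, the second by means of $D_4$.
\begin{enumerate}
\item[(I1)] If $g$ has a $4$-neighbor $h$ and a $3$-neighbor $f$, then $\langle f,g,h\rangle$ is not solvable.
\item[(I2)] No element has three distinct, pairwise commuting $3$-neighbors.
\end{enumerate}

Suppose that $f,g,h$ as in (I1) exist. Put $g'=hgh$, which commutes with $g$. If $fg'$ had order $4$, then $\langle g,f,g'\rangle$ would be a quotient of $B_3$. If $f$ commuted with $g'$, then $\langle f,g,h\rangle=\langle f,h,g'\rangle$ would be a quotient of $B_3$ or $\tilde C_2$. Both contradict (I1). By symmetry we conclude:
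\begin{equation}\label{eq:twins}
\text{if $g,h$ are $4$-neighbors, then $g$ and $hgh$ have the same $3$-neighbors.}
\end{equation}

Both $f$ and $gfg$ are $3$-neighbors of $g$. Neither commutes with $h$, since otherwise $\langle f,g,h\rangle$ is a quotient of $B_3$. They are not both $3$-neighbors of $h$, since otherwise $\langle f,g,h\rangle=\langle f,gfg,h\rangle$ is a quotient of $\tilde A_2$. Thus $4$-neighbors never have the same $3$-neighbors, and we may assume that $fh$ has order $4$.

Put $h'=ghg$ and $h''=fhf$. Both commute with $h$, and by \eqref{eq:twins} the elements $h,h',h''$ have the same $3$-neighbors. So $h'h''$ has neither order $3$ nor order $4$, that is, $h'$ and $h''$ commute. By (I2), $h'=h''$. But then $gg'=hh'=(hf)^2$ commutes with $f$, which is false in $\langle g,f,g'\rangle\cong\Sy_4$. Hence there are no $4$-neighbors.

Now choose a subgroup $\Sy_n\subset\Gamma$ whose transpositions lie in $Y$, with $n\ge3$ maximal. Suppose that $Y$ has other elements. Since $Y$ is connected, one of them, say $h$, does not centralize $\Sy_n$. Each group $\langle(ij),(jl),h\rangle$ is a quotient of a solvable Coxeter group. By Proposition~\ref{prop:local}, $h$ fails to commute with none or exactly two of $(ij),(jl),(il)$. So the pairs $\{i,j\}$ for which $h$ does not commute with $(ij)$ form a complete bipartite graph on $\{1,\dots,n\}$.

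If $1,2$ lie in one part and $3,4$ in the other, then $(12),(34),h$ are commuting $3$-neighbors of $(23)$, contrary to (I2). So we may assume that one part is $\{n\}$. Then $(12),\dots,(n-1,n),h$ satisfy the Coxeter relations of $\Sy_{n+1}$. The resulting map $\Sy_{n+1}\to\Gamma$ is injective, because it is injective on $\Sy_n$ and $h\ne(12)$. This contradicts the choice of $n$.

Thus $\Gamma=\Sy_n$ with $n\ge5$, and $Y$ is the class of transpositions. Proposition~\ref{prop:local} for $\Sy_3$ gives $\dim U_g=1$, so $U$ is $\FK_n$ or $\MS_n$. By Theorem~\ref{thm:known}(a), $n=5$. For $\MS_5$, Lemma~\ref{lem:basic}(d) shows that
\[
w_{12}w_{34},\quad w_{34}w_{15},\quad w_{15}w_{23},\quad w_{23}w_{45},\quad w_{45}w_{12}
\]
are nonzero constants, where $w_{ij}$ is the function of $x_{ij}$. Then $w_{12}^2\in\kk$, which is impossible.
\end{proof}

\subsection{The case of odd $p$}
Assume that $p$ is odd; we derive a contradiction. Replace $\Gamma$ by a minimal non-solvable subgroup generated by a subset of $Y$. This subset may be taken connected, so we are still in case (iv). Put $K=\Gamma/Z(\Gamma)$. Fix $g\in Y$, and let $s\in K$ be its image, which has order $p$.

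\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] Any $m$ distinct commuting conjugates of $s$ generate a group of order at least $p^{m-1}$.
\item[(b)] Let $M$ be a proper subgroup of $K$. The group generated by the $K$-conjugates of $s$ in $M$ is solvable and has abelian Sylow $p$-subgroups. It is an abelian $p$-group if $O_2(M)=1$.
\item[(c)] If $s$ normalizes a nilpotent subgroup $R$ of order prime to $p$, then $|R:C_R(s)|$ is $1$ or $4$.
\item[(d)] $K=S\langle s\rangle\subset\operatorname{Aut}(S)$ for a non-abelian simple group $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g_1,\dots,g_m\in Y$ be distinct and commute. By Lemma~\ref{lem:modp}(b), $\prod g_i^{e_i}$ acts on $U_{g_i}$ by $q^{e_i}$. Therefore:
\begin{equation}\label{eq:indep}
\text{if $\textstyle\prod g_i^{e_i}$ is central, then all $e_i$ are congruent modulo $N$.}
\end{equation}
In particular $Y$ embeds in $K$. So elements of $Y$ commute whenever their images do, and $Z(K)=1$. Now (a) follows from \eqref{eq:indep}.

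(b) By minimality and Proposition~\ref{prop:local}, the conjugates of $s$ in $M$ fall into mutually commuting blocks. A block is either a single element or, for $p=3$, a set of four pairwise noncommuting elements generating $\Al_4$ or $SL_2(3)$. The Sylow $2$-subgroups of these groups generate a normal $2$-subgroup of $M$. This proves (b).

(c) Two distinct $R$-conjugates of $s$ cannot commute, since their ratio lies in $R$. So all of them lie in one block. If there are at least two, they fill the block.

(d) The hypercenter of $\Gamma$ is $Z(\Gamma)$, so $K$ has trivial solvable radical by Theorem~\ref{thm:lists}(a). Consider a minimal normal subgroup of $K$, and let $S$ be any of its simple factors. By Burnside's theorem, $S$ has an element of prime order $\ell\ne2,p$. If $s$ moved $S$, the $\langle s\rangle$-conjugates of this element would generate an $\ell$-group violating (c). So $s$ normalizes every factor, and $S$ is normal in $K$.

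The conjugates of $s$ generate $K$, so $s$ does not centralize $S$. Hence the normal closure of $s$ in $S\langle s\rangle$ contains $S$, and (b) gives $K=S\langle s\rangle$. Finally, $C_K(S)$ is a cyclic normal subgroup, so it is trivial.
\end{proof}

\begin{lemma}\label{lem:real}
The element $s$ is not conjugate in $K$ to any other power of $s$.
\end{lemma}

\begin{proof}
Suppose that $g'\in Y\setminus\{g\}$ maps to a power of $s$. By \eqref{eq:indep}, $z=gg'$ is central, and it acts on $U$ by $q$. So $Y$ is divided into {\it pairs} $\{h,h'\}$ with $hh'=z$.

If $h\in Y\setminus\{g,g'\}$ commuted with $g$, it would commute with $g'$, and $z$ would act trivially on $U_h$. So $\{g,g',h\}$ is connected. It contains two commuting elements, so Proposition~\ref{prop:local} and minimality give
\begin{equation}\label{eq:gen}
\langle g,g',h\rangle=\Gamma\qquad\text{for all }h\in Y\setminus\{g,g'\}.
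\end{equation}

Say that $a\in\Gamma$ {\it reverses} a pair if conjugation by $a$ exchanges its members. The next step rests on the familiar fact from Smith theory that Tate cohomology of $\Z_2$ in characteristic $2$ preserves tensor products.

\begin{sublemma}\label{sub:tate}
Let $a\in\Gamma$ be a $2$-element with $a^2$ central. Then $a$ reverses at most two pairs, and at most one if $N>3$.
\end{sublemma}

\noindent{\it Proof of Sublemma~\ref{sub:tate}.}
We work in $B_2$. There $a^2$ acts trivially, since it acts on $U$ by a root of unity of $2$-power order. For an $\F\Z_2$-module $W$, put $\widehat W=W^a/(1+a)W$. The natural map $\widehat{W_1}\otimes\widehat{W_2}\to\widehat{W_1\otimes W_2}$ is bijective, as one checks on trivial and free modules. The product, coproduct and braiding of $B_2$ commute with $a$. So $\widehat{B_2}$ is a finite-dimensional graded braided bialgebra.

Let $a$ reverse $\{h_i,h_i'\}$ for $1\le i\le m$. Let $x_i$ be the basis vector of degree $h_i$, and put $x_i'=a\cdot x_i$. By Lemma~\ref{lem:modp}(b), $y_i=x_ix_i'=x_i'x_i$ is fixed by $a$, and
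\[
\Delta(y_i)=y_i\otimes1+1\otimes y_i+(1+a)(x_i\otimes x_i').
\]
Thus $y_i$ is primitive in $\widehat{B_2}$. Decompose the degree $2$ part of $B_2$ according to the orbits of the braid group on $Y\times Y$. Then the $y_i$ form a basis of an $a$-stable direct summand with an $a$-stable complement. So they remain independent in $\widehat{B_2}$.

Each $y_i$ has $\Gamma$-degree $z$, so $c(y_i\otimes y_j)=q^2y_j\otimes y_i$. The subalgebra generated by the $y_i$ maps onto the Nichols algebra of this braiding. That braiding is of Cartan type, with $a_{ij}=2-N$ for all $i\ne j$. For $m\ge2$, this matrix has finite type only when $m=2$ and $N=3$. This proves the sublemma.
\medskip

We claim that no element of $\Gamma$ fixes one pair pointwise and reverses another. Indeed, suppose that some element fixes $g,g'$ and reverses $\{h,h'\}$. Its $2$-part does the same, and has central square by \eqref{eq:gen}. But it reverses the three distinct pairs $g^i\{h,h'\}g^{-i}$, $i=0,1,2$, contrary to the sublemma.

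Choose a $2$-element $a$ reversing $\{g,g'\}$. Since $\Gamma$ is generated by elements of odd order, $a$ is an even permutation of $Y$. The map $h\mapsto h'$ permutes the cycles of $a$, and the cycles that it preserves have even length. So it preserves an even number of cycles. Let $h$ lie in a preserved cycle other than $\{g,g'\}$, of length $2m$. Then $a^m$ reverses $\{h,h'\}$. If $m>1$, then $m$ is even and $a^m$ fixes $g$ and $g'$, which was just excluded.

So $a$ reverses two pairs, and $a^2$ is central by \eqref{eq:gen}. By the sublemma, $N=3$ and $a$ reverses no other pair. The centralizer in $K$ of the image of $a$ therefore acts on $\{g,g',h,h'\}$. It acts freely, by the claim and \eqref{eq:gen}. Thus $S$ contains an involution whose centralizer has order at most $4$.

It is classical that this forces $S\cong\Al_5$. (The Sylow $2$-subgroups are dihedral or semidihedral, so all involutions are conjugate and the Sylow $2$-subgroups have order $4$; now apply \cite{GW}.) Hence $K=\Al_5$. But then $s$, $s^{-1}$ and a third conjugate of $s$ lie in a subgroup $\Al_4$, contrary to \eqref{eq:gen}.
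\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:nonsolv}.

\begin{proposition}\label{prop:cfsg}
No finite group $K$ with an element $s$ of odd prime order $p$ satisfies the conclusions of Lemmas~\ref{lem:K} and~\ref{lem:real}.
\end{proposition}

\begin{proof}
We use the classification of finite simple groups. See \cite[Chapters~2 and~4]{GLS} for the standard facts on groups of Lie type. The letters (a)--(c) refer to Lemma~\ref{lem:K}.

Let $S$ be alternating, sporadic or the Tits group. Then $\operatorname{Out}(S)$ is a $2$-group, so $s\in S$. In $\Al_n$, the element $s$ is conjugate to $s^4$ if $p\ge5$, and to $s^{-1}$ if $p=3$. In the other groups, the character tables \cite{Atlas} show that every element of odd prime order is conjugate to another of its powers. This contradicts Lemma~\ref{lem:real}.

So $S$ is of Lie type over $\F_Q$, where $Q=p_0^f$ and $p_0$ is prime. Write $S=O^{p_0'}(\bG^F)$, with $\bG$ simple and adjoint.

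\smallskip
\noindent{\it Case 1: $p=p_0$.} The element $s$ normalizes a Sylow $p$-subgroup $R$ of $S$ and the Borel subgroup $B=N_S(R)$. Let $A$ be generated by the conjugates of $s$ in $R\langle s\rangle$. Let $J\supset B$ be a proper $s$-stable parabolic subgroup. Then $O_2(J\langle s\rangle)=1$. By (b), the conjugates of $s$ in $J\langle s\rangle$ generate an abelian normal $p$-subgroup, which must be $A$. If $S$ has Lie rank at least $2$, such subgroups $J$ generate $S$, because $s$ has odd order. Then $A$ is normal in $K$, which is absurd.

Thus $S$ is $PSL_2(Q)$, $PSU_3(Q)$ or ${}^2G_2(Q)$. We have $[B,s]\subset A\cap S\subset R$. A field automorphism of order $p$ acts nontrivially on $B/R$, so $s\in R$. In $PSU_3(Q)$, an abelian normal $p$-subgroup of $B$ lies in $Z(R)$, and the nonidentity elements of $Z(R)$ are all conjugate. This contradicts Lemma~\ref{lem:real}.

In the other two groups, $s$ has at least $(Q-1)/2$ conjugates under $B$, and they lie in $A$. By (a), $(Q-1)/2\le f+1$ for $PSL_2(Q)$, and $(Q-1)/2\le3f+1$ for ${}^2G_2(Q)$, where $Q\ge27$. This leaves only $PSL_2(5)\cong\Al_5$, which was excluded above.

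\smallskip
\noindent{\it Case 2: $p\ne p_0$, and $s$ is a field or graph-field automorphism.} By \cite[Proposition~4.9.1]{GLS}, we may take $\langle s\rangle$ in standard form. Then $Q=Q_0^p$, and a generator of $\langle s\rangle$ acts by $t\mapsto t^{Q_0}$ on a subgroup $\F_Q^\times$ or $\F_Q^\times/\{\pm1\}$ of $S$. The number $(Q-1)/(Q_0-1)$ is odd, larger than $p$, and not divisible by $p^2$. So it has a prime divisor $\ell\ne2,p$, and $\ell\nmid Q_0-1$. Thus $s$ acts nontrivially on a subgroup of order $\ell$, contrary to (c).

\smallskip
In the remaining cases, $s$ is a semisimple automorphism of $\bG$ commuting with $F$. We make an observation for types $D_4$ and $E_6$. If $C_\bG(s)^\circ$ is not a torus, it has a nontrivial cocharacter defined over $\F_Q$. This gives a proper parabolic subgroup of $\bG$ that is stable under $F$ and $s$. Let $\mathbf R$ be its unipotent radical, and let $d$ be the rank of $s-1$ on $\operatorname{Lie}\mathbf R$. Since $C_{\mathbf R}(s)$ is connected, $|\mathbf R^F:C_{\mathbf R^F}(s)|=Q^d$. By (c),
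\begin{equation}\label{eq:d}
d\le2.
\end{equation}

\noindent{\it Case 3: $p\ne p_0$, and $s$ is a graph automorphism.} Then $p=3$, $\bG$ has type $D_4$, and $C_\bG(s)^\circ$ has type $G_2$ or $A_2$. The element $s$ stabilizes a Borel subgroup and a maximal torus of the parabolic subgroup above, and permutes the roots by triality. The three roots of height $2$ and the three roots of height $3$ form two orbits, and all six occur in $\mathbf R$. So $d\ge4$, contrary to \eqref{eq:d}.

\smallskip
\noindent{\it Case 4: $p\ne p_0$, and $s\in\bG^F$.} Let $\bT\ni s$ be an $F$-stable maximal torus, with Weyl group $W$. Since $\bG^F=S\,\bT^F$, each element of $W^F$ maps $s$ to an $S$-conjugate of $s$. By Lemma~\ref{lem:real}, $-1\notin W$. So $\bG$ has type $A_{n-1}$ with $n\ge3$, $D_n$ with $n$ odd, or $E_6$.

Put $\epsilon=1$ if $S$ is untwisted, and $\epsilon=-1$ otherwise. Then $F$ acts on $\bT$ by $t\mapsto\sigma(t)^{\epsilon Q}$ for some $\sigma\in W^F$. Hence $s$ is conjugate to $s^{\epsilon Q}$, and so $p\mid Q-\epsilon$. Let $\bT_0$ be an $F$-stable maximal torus with $\sigma=1$. Its elements of order $p$ are fixed by $F$, so $s$ is $\bG$-conjugate into $\bT_0^F$.

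Suppose first that $s$ is $\bG^F$-conjugate into $\bT_0$; we may then assume $s\in\bT_0$. All subsystem subgroups for $\bT_0$ are $F$-stable, and some root is nontrivial on $s$. So $s$ normalizes, without centralizing, a proper subgroup $(P)SL_2(Q)$. By (b), $Q\le3$. As $p\mid Q-\epsilon$, we get $Q=2$, $\epsilon=-1$ and $p=3$. The rank is at least $3$, since $PSU_3(2)$ is solvable. The same argument with a subsystem $A_3$ now gives $S=PSU_4(2)\cong PSp_4(3)$. This group is covered by Case~1.

Suppose next that $s$ is not $\bG^F$-conjugate into $\bT_0$. By Lang's theorem $C_\bG(s)$ is disconnected, so $p$ divides the order of the fundamental group. This rules out $D_n$. In type $E_6$ we have $p=3$, and $C_\bG(s)^\circ$ has root system $A_2^3$ or $D_4$, with at most $24$ roots. A proper Levi subgroup has at most $40$ roots. So $d\ge(72-24-40)/2=4$, contrary to \eqref{eq:d}.

In type $A_{n-1}$, lift $s$ to $\hat s\in GL_n^\epsilon(Q)$, the general linear or unitary group. Then $\hat s^p=\xi$ is a scalar. It is not a $p$-th power in the center $\Z_{Q-\epsilon}$, since otherwise $s$ would be conjugate into $\bT_0$. So $\hat s$ has characteristic polynomial $(t^p-\xi)^{n/p}$. It is therefore conjugate to a block diagonal matrix whose blocks are monomial $p$-cycles with entries $1,\dots,1,\xi$. Together with $s$, the copy of $SL_p^\epsilon(Q)$ in the first block generates a subgroup of $K$ that maps onto $PGL_p^\epsilon(Q)$ with abelian kernel. Let $s_1$ be the image of $s$. By (b), the normal closure of $s_1$ in any solvable subgroup containing it has abelian Sylow $p$-subgroups.

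Let $p^e$ be the $p$-part of $Q-\epsilon$, and let $D$ be the Sylow $p$-subgroup of the diagonal torus of $PGL_p^\epsilon(Q)$. Then $|D|=p^{e(p-1)}$, $|C_D(s_1)|=p$ and $|[D,s_1]|=|D|/p$. As $s_1$ must centralize $[D,s_1]$, we get $p=3$ and $e=1$. We may then take $\xi$ to be a primitive cube root of unity. So $s_1$ lies in the Hessian group $3^2\rtimes SL_2(3)\subset PGL_3^\epsilon(Q)$, outside its normal subgroup of index $3$. Its normal closure is the whole Hessian group, whose Sylow $3$-subgroups are non-abelian. This is the final contradiction.
\end{proof}

\section{Coradically graded Galois-theoretical Hopf algebras}\label{sec:graded}

We turn to existence. For $m=1$ and constant numerators, the next proposition recovers the divided difference actions of \cite{Ba,KM1}.

For $1\le i\le m$, let $\Gamma_i\subset GL(E_i)$ be a finite group, and put $G=\prod\Gamma_i$. Let $V=\bigoplus V^i$ be a Yetter--Drinfeld module over $G$ such that $\supp V^i$ consists of complex reflections in $\Gamma_i$. For such a reflection $g$, let $\rho_g$ span $(1-g)E_i$. Let $N_i$ be the least $n\ge1$ such that $1$ is a product of $n$ elements of $\supp V^i$. Take $G$-invariant indeterminates $e,t_1,\dots,t_m$, and let $L$ be the fraction field of
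\[
\mathcal S=\kk(e,t_1,\dots,t_m)\otimes\operatorname{Sym}(E_1\oplus\dots\oplus E_m).
\]

\begin{proposition}\label{prop:graded}
Let $x\mapsto w_x$ be an equivariant linear map $V\to L$ that is injective on each $V_g$. Suppose that $w_x=t_if_x/\rho_g$ for $x\in V_g\subset V^i$, where $f_x\in\kk(e)\otimes\operatorname{Sym}(E_1\oplus\dots\oplus E_{i-1})$ has degree less than $N_j$ in each $E_j$. Then $A(V,w)=\B(V)\#\kk G$.
\end{proposition}

\begin{proof}
Rescaling the $t_i$ shows that $A(V,w)$ is $\Z^m$-graded. So $A(V,w)=R\#\kk G$, where $R$ is a graded braided Hopf algebra generated by $R^1=V$. It preserves $\mathcal S$, because $\rho_g$ divides every element of $(1-g)\mathcal S$.

If $R\ne\B(V)$, then $R$ has a nonzero primitive element $r$ of some $G$-degree $a\ne1$ and multidegree $(n_1,\dots,n_m)$, with $\sum n_j\ge2$. Its function $w_r\ne0$ is a linear combination of products of functions $w_x$, with $n_j$ factors from $V^j$.

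Let $i$ be the largest index with $n_i>0$. Then $w_r$ has degree $-n_i$ in $E_i$. For any $b$, and any $y\in E_b$ not fixed by $a$, the element $w_r(y-a\cdot y)$ of $\mathcal S$ is nonzero. This forces $b=i$ and $n_i=1$. In particular, $a\in\Gamma_i$.

Let $j<i$ be the next largest index with $n_j>0$. The $\Gamma_j$-component of $a$ is trivial, so $n_j\ge N_j$. Then $w_r(y-a\cdot y)$ has negative degree in $E_j$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:graded}
Each of the thirteen types in the table below is the infinitesimal braiding of a finite-dimensional coradically graded Galois-theoretical Hopf algebra.
\end{corollary}

\begin{proof}
Let $\Sy_n$ permute $y_1,\dots,y_n$, and let $W=W(B_2)$ act on $y_1,y_2$ by signed permutations. Put $\mathsf S=\{1/y_1,1/y_2\}$ and $\mathsf L=\{1/(y_1\pm y_2)\}$. A cyclic factor scales the variable $u$ faithfully. When there are two cyclic factors, their chosen generators scale $v$ and $u$ respectively, by the same root of unity.

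In the table, semicolons separate the simple summands and the factors $t_i$ are omitted. The degree of each function is the reflection whose root is its denominator.
\[
\begin{array}{l|l|l}
\text{type}&G&\text{functions}\\ \hline
\FK_n\ (n=3,4,5)&\Sy_n&1/(y_i-y_j)\\
\Tet&G_4&1/\rho_g,\text{ for $g$ in one class of reflections}\\
\mu_1&\Z_6\times\Sy_3&1/u;\ \ u/(y_i-y_j)\\
\mu_2&\Sy_3\times\Z_2&1/(y_i-y_j);\ \ (y_i-y_j)/u\\
\beta_3'&\Z_6\times\Z_6\times\Sy_3&1/v;\ \ v/u;\ \ u/(y_i-y_j)\\
\alpha_2&W&\mathsf L;\ \ \mathsf S\\
\alpha_3&W&\mathsf L;\ \ \mathsf S;\ \ e\mathsf S\\
\delta_4&W&\mathsf L;\ \ \mathsf S;\ \ e\mathsf S;\ \ e^2\mathsf S\\
\gamma_3&\Z_2\times W&1/u;\ \ u\mathsf S;\ \ \mathsf L\\
\gamma_4&\Z_2\times W&1/u;\ \ u\mathsf S;\ \ \mathsf L;\ \ \mathsf S\\
\varphi_4&\Z_2\times\Z_2\times W&1/v;\ \ v/u;\ \ u\mathsf S;\ \ \mathsf L
\end{array}
\]
The action of $G$ on these functions gives the supports and labels of Definition~\ref{def:types}. So the Nichols algebras are finite-dimensional, by Theorem~\ref{thm:known}(b) and \cite{HLV,HV1,HV2}. Each numerator has degree at most $1$ in each $E_j$, and Proposition~\ref{prop:graded} applies.
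\end{proof}

\section{Galois-theoretical lifts of types $\alpha$, $\gamma$, $\delta$, $\varepsilon$}\label{sec:lifts}

These types are obtained from diagonal ones by the folding construction of Lentner \cite{Le}, and their liftings are described in \cite{ALS}. We first find the restrictions that a field imposes.

\subsection{Obstructions}
Assume Hypothesis~\ref{hyp}, and let $U$ be a component of one of these types. Let $\mathcal D$ be the graph of its two-dimensional summands $U_i$. The elements $g_i$ are involutions by Lemma~\ref{lem:basic}(b). The condition in \cite[Example~1.2]{HV1} then says that $\nu$ acts by the same sign on adjacent summands. So $\nu$ acts by one sign $\eta$ on all $U_i$.

\begin{proposition}\label{prop:obstr}
\begin{enumerate}
\item[(a)] If $\eta=-1$, then $\mathcal D$ has no subdiagram $A_4$.
\item[(b)] If $\eta=1$, then $\mathcal D$ has no branch vertex, and $H$ is not coradically graded.
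\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $1,2,3,4$ be a path in $\mathcal D$, and let $0\ne y\in U_3$ have degree $h=g_3$. One of $g_1$ and $\nu g_1$ acts on $y$ by $-1$. Call it $g$, and let $0\ne x\in U_1$ have degree $g$. Since $c^2=1$ on $U_1\otimes U_3$, we have $h\cdot x=-x$.

The element $g_4$ commutes with $g$ but not with $h$, so $g\ne h$. By Lemma~\ref{lem:basic}(d), $w_xw_y\in\kk^\times$. Now $g_4$ preserves $\kk w_x$, so it preserves $\kk w_y$. This is impossible, because $h$ acts by $-1$ on $w_y$ and by $-\eta=1$ on $g_4\cdot w_y$.

(b) Let $w_i,w_i'$ be the functions of a homogeneous basis of $U_i$. By Lemma~\ref{lem:basic}(d), $w_iw_i'\in\kk^\times$, and $H$ is not coradically graded. In particular, $w_i$ and $w_i'$ are not proportional.

Let $i\ne j$ be non-adjacent. Then $g_i$ acts on $U_j$, and $g_j$ on $U_i$, by a common sign. Suppose that it is $-1$. If the two supports are disjoint, then $w_iw_j$, $w_iw_j'$ and $w_jw_j'$ are nonzero constants, so $w_i^2\in\kk$. If they coincide, say with $w_i$ and $w_j$ of the same degree, then $w_iw_j'$ and $w_jw_j'$ are nonzero constants. So $w_i$ and $w_j$ are proportional, contrary to Lemma~\ref{lem:w}. Hence $g_i$ acts trivially on $U_j$.

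Let $i,j$ be adjacent. Take nonzero $x\in U_i$ and $y\in U_j$ of degrees $g_i$ and $g_j$, and put $x'=g_j\cdot x$ and $y'=g_i\cdot y$. The braiding acts by $-1$ on
\[
x\otimes y-y'\otimes x+x'\otimes y'-y\otimes x'.
\]
The corresponding function is $u_{ij}u_{ji}$, where $u_{ij}=w_x-w_{x'}$ and $u_{ji}=w_y-w_{y'}$. Both factors are nonzero, and each of $g_i,g_j$ negates both. By Lemma~\ref{lem:basic}(a,c), $u_{ij}u_{ji}\in\kk^\times$.

If $l$ is another neighbor of $j$, then $g_l$ fixes $u_{ij}$, and hence fixes $u_{ji}$. So the elements $u_{ji}$, as $i$ runs over the neighbors of $j$, are eigenvectors for distinct characters of the group generated by those $g_i$. They lie in the plane $\kk w_j+\kk w_j'$. Thus $j$ has at most two neighbors.
\end{proof}

\subsection{Actions on curves}
When $\eta=1$, the equations just found show that the $w_i$ generate a field of transcendence degree one. We now construct a suitable curve. Modulo $\nu$, the operators below are analogues, at $q^2=-1$, of the actions of twists of $u_q(\mathfrak{gl}_n)$ in \cite{EW1}.

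\begin{proposition}\label{prop:curve}
For each $n\ge2$, there are finite-dimensional pointed Galois-theoretical Hopf algebras with infinitesimal braidings of types $\alpha_n$ and $\gamma_{n+1}$.
\end{proposition}

\begin{proof}
Let $G_0$ be the group of order $2^{n+1}$ generated by involutions $g_1,\dots,g_n$ and a central involution $\nu$, with $[g_i,g_j]=\nu$ if $|i-j|=1$ and $[g_i,g_j]=1$ otherwise. Put $G=G_0\times\langle z\rangle$, where $z$ has order $2$. Define a parity homomorphism on $G$ by declaring $g_i$ and $z$ odd and $\nu$ even.

Let $C\subset\mathbb P^{n+1}$ be given by
\[
y_{i+1}^2=y_i^2+y_{i-1}^2,\qquad1\le i\le n.
\]
The $y_j^2$ are linear forms in $y_0^2,y_1^2$ whose coefficients are consecutive Fibonacci numbers, so no two are proportional. Hence $C$ is a smooth irreducible curve, each $y_j$ has simple zeros, and no two coordinates have a common zero. Let $g_i$ act on $C$ by negating $y_i$, and let $\nu$ and $z$ act trivially.

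Let $E$ be the sum of the regular representation of $G_0$, with $z$ acting trivially, and a line with coordinate $t$. Here $g_n$ and $z$ negate $t$, and the other $g_i$ fix it. Then $G$ acts faithfully on $L=\kk(C\times E)$. Define $V$ by the functions
\[
w_i^+=\frac{y_{i+1}+y_{i-1}}{y_i},\qquad w_i^-=\frac{y_{i+1}-y_{i-1}}{y_i},\qquad t,
\]
of degrees $g_i$, $\nu g_i$ and $z$. The element $g_i$ negates $w_i^\pm$, and $g_{i\pm1}$ exchange these two functions up to sign. So $V$ is a Yetter--Drinfeld module of type $\gamma_{n+1}$ on which $\nu$ acts trivially. Put $A=A(V,w)$.

\begin{sublemma}\label{sub:even}
If $a\in G$ is even, then $P_a(A)=\kk(1-a)$.
\end{sublemma}

\noindent{\it Proof of Sublemma~\ref{sub:even}.}
We may assume $a\ne1$. Since $w_i^+w_i^-=1$, at most one of the functions $w_i^\pm$ has a pole at a given point $b\in C$, and this pole is simple. Let $g_b$ be the degree of that function, or $g_b=1$ if there is none. If $g_b\ne1$, it fixes $b$ and negates the tangent line at $b$.

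Let $v_b$ be the valuation of $L$ given by the order of vanishing along $\{b\}\times E^{g_b}$. Its inertia group consists of the elements that fix this subvariety pointwise and act by a scalar on its normal bundle. So the inertia group is $\langle g_b\rangle$. Also put $v_\infty=-\deg_t$ and $g_\infty=z$; the inertia group of $v_\infty$ is $\langle z\rangle$.

This family of valuations is $G$-stable. For each $b\in C\cup\{\infty\}$ and each basis vector $x$ of $V$, we have $v_b(w_x)\ge0$, unless $x$ has degree $g_b$ and $v_b(w_x)=-1$. Let $\mathcal O$ be the intersection of the valuation rings over one $G$-orbit. For $v_b$ in that orbit, $1-g_b$ maps $\mathcal O$ into the maximal ideal of $v_b$. Hence $A$ preserves $\mathcal O$.

Let $r\in P_a(A)$. Since $a$ is even, it lies in none of the inertia groups. By the approximation theorem, $(1-a)\mathcal O$ contains a unit for $v_b$. So $v_b(w_r)\ge0$ for all $b$. Now $w_r\in\kk(C)[t]$, since this $G$-stable ring contains all $w_x$. The condition at $\infty$ gives $w_r\in\kk(C)$, and the other conditions give $w_r\in\kk$. This proves the sublemma.
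\medskip

The element $\nu$ is central in $A$. Put $\bar A=A/(\nu-1)$ and $\Lambda=G/\langle\nu\rangle$, and write $\gr A=R\#\kk G$. The filtration induced on $\bar A$ has associated graded Hopf algebra $R\#\kk\Lambda$, which is coradically graded. So $\bar A$ also has only trivial skew-primitive elements in even degrees, and $\dim A=2\dim\bar A$.

Over the abelian group $\Lambda$, the module $V$ has the eigenbasis
\[
y_2/y_1,\ \dots,\ y_{n+1}/y_n,\quad t,\quad y_{n-1}/y_n,\ \dots,\ y_0/y_1.
\]
In this order, it is of Cartan type $A_{2n+1}$ with all labels $-1$. By \cite{AD}, its Nichols algebra is defined by braided commutators of degrees $2$ and $4$ and by the squares of the root vectors. So every $a_i$ in Theorem~\ref{thm:AG} is even.

Suppose that $\mathfrak u_0\to\bar A$ factors through $\mathfrak u_{i-1}$. The image of $\tilde r_i$ is then $\lambda_i(1-a_i)$ for some $\lambda_i\in\kk$, and we can take $\lambda_i=0$ if $\chi_i\ne1$ or $a_i=1$. So the map factors through $\mathfrak u_i$. By induction $\bar A$ is a quotient of $\mathfrak u_m$, whence $\dim A\le|G|\dim\B(V)$. The infinitesimal braiding of $A$ contains $V$, so it equals $V$.

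For type $\alpha_n$, omit the generator with function $t$. The diagonal type becomes $A_n\times A_n$, and the proof is unchanged.
\end{proof}

\section{The classification}\label{sec:main}

Assume Hypothesis~\ref{hyp}. For a component $U$, let $H_U$ be the Hopf subalgebra generated by $G_U$ and $U$.

\begin{theorem}\label{thm:simple}
Let $U$ be a simple non-abelian component. After rescaling the basis of $U$, one of the following holds.
\begin{enumerate}
\item[(a)] $U=\FK_n$ with $n\in\{3,4,5\}$, and $H_U$ is the quotient of $T(U)\#\kk\Sy_n$ by $x_{ij}^2=0$, $x_{ij}x_{lm}=x_{lm}x_{ij}$ and
\begin{equation}\label{eq:three}
x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij}=\lambda\bigl(1-(ij)(jl)\bigr),
\end{equation}
with $\lambda\in\{0,-1\}$. For suitable $y_i\in L$, we have $w_{ij}=1/(y_i-y_j)$ if $\lambda=0$, and $w_{ij}=(y_i+y_j)/(y_i-y_j)$ if $\lambda=-1$.
\item[(b)] $U=\MS_4$, and $H_U$ is defined by $x_{ij}^2=0$, $x_{ij}x_{lm}+x_{lm}x_{ij}=2(1-(ij)(lm))$ and \eqref{eq:three} with $\lambda=-1$. Here $w_{ij}w_{lm}=1$ and $w_{12}w_{23}+w_{23}w_{13}+w_{13}w_{12}=-1$.
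\item[(c)] $U$ has type $\Tet$, and $H_U=\B(U)\#\kk SL_2(3)$. The functions $1/w_x$, for $x$ in a homogeneous basis, are the images of the roots under an equivariant linear map from the reflection representation to $L$.
\end{enumerate}
These nine Hopf algebras are Galois-theoretical and pairwise non-isomorphic. Moreover $H'\cong H_U\otimes H''$, where $H''$ is generated by the other components and their supports.
\end{theorem}

\begin{proof}
The support of $U$ is a single class generating $G_U$, so it is connected. By Proposition~\ref{prop:local} and Theorem~\ref{thm:nonsolv}, $U$ is one of the listed modules. Let $g,h\in\supp U$ be noncommuting. Then $gh$ is neither in $\supp U$ nor central in $G_U$, so $gh\notin X$ and $P_{gh}=\kk(1-gh)$. For transpositions this gives \eqref{eq:three} for some $\lambda$, and
\begin{equation}\label{eq:threew}
w_{ij}w_{jl}+w_{jl}w_{li}+w_{li}w_{ij}=\lambda.
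\end{equation}
By equivariance, $\lambda$ does not depend on $i,j,l$. Also $x_{ij}^2$ is primitive, so it vanishes.

(a) We may rescale so that $\lambda\in\{0,-1\}$. If $\lambda=0$, then \eqref{eq:threew} says that $1/w_{ij}$ is an additive cocycle, so it equals $y_i-y_j$. If $\lambda=-1$, it says that $(w_{ij}+1)/(w_{ij}-1)$ is a multiplicative cocycle, so it equals $y_i/y_j$. The commutation relations follow from Lemma~\ref{lem:basic}(c).

(b) By Lemma~\ref{lem:basic}(d), we may rescale so that $w_{ij}w_{lm}=1$. Put $a=w_{23}$, $b=w_{13}$ and $c=w_{12}$. For the triples $123$ and $234$, equation \eqref{eq:threew} reads
\[
ab+ac+bc=\lambda,\qquad ab+ac+1=\lambda bc.
\]
Hence $(\lambda+1)(bc-1)=0$. If $bc=1$, then $ab=ac=1$ by symmetry, and $a^2=1$, which is impossible. So $\lambda=-1$. For this value, the same computation shows that the equations for all four triples are equivalent. Thus all the equations together define an irreducible surface, on which $\Sy_4$ acts faithfully.

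In (a) and (b), Theorem~\ref{thm:known}(b) shows that the stated relations define an algebra of dimension at most $|G_U|\dim\B(U)$. So they present $H_U$. Conversely, take independent variables $y_i$ in (a), or the function field of the surface in (b). Then $A(U,w)$ satisfies the stated relations, so it is the Hopf algebra that they define.

(c) The operator $1+c$ has a four-dimensional kernel, with one three-term relation $r$ for each triple in $\supp U$. Let $q$ be the scalar by which $g$ acts on $U_g$. On $U_g\otimes U_h$ we have $c^2=q^{-2}gh$. So the degree of $r$ acts on $r$ by $q^2\ne1$. The function of $r$ is constant, so it vanishes. This gives a linear relation, with three nonzero coefficients, among the corresponding functions $1/w_x$.

The coefficients depend only on $U$, so the same four relations hold for the roots in Corollary~\ref{cor:graded}. Any two of these relations are independent, and the four roots span a plane. So they imply all linear relations among the roots, and the required linear map exists. It extends to an equivariant homomorphism into $L$ from the polynomial ring localized at the roots. By Proposition~\ref{prop:graded}, the relations of $\B(U)$ therefore act by zero on $L$. They generate a Hopf ideal, so $H_U=\B(U)\#\kk G_U$. Both values of $q$ occur in Corollary~\ref{cor:graded}.

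The nine Hopf algebras are distinguished by their infinitesimal braidings and by whether they are coradically graded.

It remains to prove the splitting. Let $0\ne y\in V_h$ lie in another component. Then $h$ acts on $U$ by a scalar $\kappa^{-1}$, and each $g\in\supp U$ acts on $y$ by $\kappa$. The elements $gh$ and $g$ induce the same nontrivial automorphism of $G_U$, while distinct elements of $\supp U$ induce distinct automorphisms. So $gh\notin X\cup\{1\}$. By Lemma~\ref{lem:basic}(c), $(1-\kappa)w_xw_y\in\kk$ for all $x\in U_g$.

If $\kappa\ne1$, then the functions $w_x$ span a line, so $[G_U,G_U]$ fixes them. For $\Tet$ this fails, as the central involution acts by $-1$. For transpositions it gives $w_{12}=w_{23}=w_{31}$, so $3w_{12}^2=\lambda$, which also fails. Hence $\kappa=1$ and $xy=yx$. Thus $H_U$ and $H''$ commute.

The group $G(H'')$ acts trivially on $U$, and $G_U$ acts faithfully, so $G_U\cap G(H'')=1$. Multiplication $H_U\otimes H''\to H'$ is therefore a surjective Hopf algebra map that is injective on grouplike elements. Each space $P_a$ of the tensor product either equals $\kk(1-a)$ or lies in one factor. So the map is injective on each $P_a$, and hence injective.
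\end{proof}

\begin{theorem}\label{thm:main}
A type occurs as a non-abelian component of a finite-dimensional pointed Galois-theoretical Hopf algebra if and only if it is one of the thirteen types of Corollary~\ref{cor:graded}, or $\MS_4$, or $\alpha_n$ with $n\ge4$, or $\gamma_n$ with $n\ge5$. Exactly the first thirteen occur in the coradically graded case.
\end{theorem}

\begin{proof}
The simple components are determined in Theorem~\ref{thm:simple}, which also shows that $\MS_4$ never occurs in the graded case. The other components belong to the list in Theorem~\ref{thm:lists}(b), by Lemma~\ref{lem:basic}(b).

For $\delta_n$ with $n\ge5$ and for $\varepsilon_n$, the graph $\mathcal D$ contains both $A_4$ and a branch vertex. So Proposition~\ref{prop:obstr} excludes these types. For $\alpha_n$ with $n\ge4$ and $\gamma_n$ with $n\ge5$, the same proposition forces $\eta=1$, so $H$ is not coradically graded. All remaining types occur, by Corollary~\ref{cor:graded}, Proposition~\ref{prop:curve} and Theorem~\ref{thm:simple}.
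\end{proof}

\begin{corollary}\label{cor:group}
The group $G'$ is a direct product of copies of $\Sy_3$, $\Sy_4$, $\Sy_5$, $SL_2(3)$ and a group whose commutator subgroup is a central elementary abelian $2$-group.
\end{corollary}

\begin{proof}
The groups of the simple non-abelian components are direct factors, by Theorem~\ref{thm:simple}. In a component of type $\mu_1$, $\mu_2$ or $\beta_3'$, the three noncentral degrees are involutions generating $\Sy_3$. This group has trivial center and commutes with the rest of $X$, so it is a direct factor too. The commutator of any two remaining elements of $X$ is trivial or a central involution.
\end{proof}

\section{Further directions}\label{sec:further}

The following problems remain.
\begin{itemize}
\item For the non-simple types in Theorem~\ref{thm:mainintro}, list all Galois-theoretical liftings, together with the ways in which they can be linked to other components.
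\item Prove Theorem~\ref{thm:nonsolv} without the classification of finite simple groups. Proposition~\ref{prop:cfsg} is the only step where we appeal to it.
\item Find an analogue of Theorem~\ref{thm:mainintro} for Galois-theoretical Hopf algebras that are not pointed. Such Hopf algebras exist by \cite{EW1}.
\end{itemize}

\end{document}
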